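\documentclass[onecolumn,letterpaper,journal,11pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\PX}[1]{\mathbf{P}[#1]}
\newcommand{\EX}[1]{\mathbf{E}[#1]}
\newcommand{\KL}[2]{\mathrm{D}(#1\|#2)}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Pem}[1]{P_{\mathrm e|#1}}
\newcommand{\MS}{\mathcal{M}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\SC}{\mathbb{Q}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Bit-wise Unequal Error Protection with Feedback:\\
A Short Proof, One Channel Use at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Nakibo\u{g}lu,
Gorantla, Zheng and Coleman that determines the achievable rates and error
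exponents in \emph{bit-wise} unequal error protection for variable length block
codes with feedback. In the converse, every channel use is assigned a point of
the claimed region by an explicit formula. The performance of the code is then
bounded by the average of these points. No decomposition of the code into phases
is needed. Achievability is proved with two likelihood ratio tests. The single
message \emph{message-wise} theorem of the same authors follows from the same
lemmas.
\end{abstract}

\section{Introduction}
One error probability is an adequate figure of merit for a code only when all
decoding errors do the same harm. Often they do not. Losing the coarse
description of an image is worse than losing its refinement, and missing an alarm
is worse than missing a routine report. Unequal error protection (UEP) problems
keep a separate account for each kind of error. In \emph{bit-wise} UEP the
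message is a list of $\ell$ sub-messages, each with its own rate and error
exponent. In \emph{message-wise} UEP certain messages must be decoded more
reliably than the others.

The information theoretic study of \emph{message-wise} UEP goes back to Csisz\'ar
\cite{csiszar}. Borade, Nakibo\u{g}lu and Zheng \cite{bnz} treated both problems,
mainly at rates near capacity. Nakibo\u{g}lu, Gorantla, Zheng and Coleman
\cite{ngzc} then found the entire \emph{bit-wise} region for variable length block
codes with feedback, for every fixed $\ell$. They also found the best exponent of
a single special message. For $\ell=1$ their main theorem is Burnashev's formula
for the reliability function \cite{bur}.

The proof in \cite{ngzc} is the only one we know of, and its harder half is the
converse. There the transmission is cut into $\ell+1$ phases by $\ell$ stopping
times. Each stopping time carries an anticipative list decoder and an auxiliary
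probability measure. Optional stopping bounds the divergence gathered in each
phase, and the entropy left at each stopping time is estimated. The phase lengths
obtained in this way obey only cumulative rate constraints, so a final recursion
moves time and information from each phase to the next.

We replace this construction by two observations.
\begin{itemize}
\item A single channel use can be shared among the sub-messages that are still in
doubt, in proportion to the information it carries about each of them. These
shares form a time sharing vector, and they place the channel use inside the
claimed region (Lemma~\ref{lem:node}).
\item The rates and exponents of the code are at most the averages of the
resulting points, up to vanishing terms (Lemma~\ref{lem:avg}). This is checked one
coordinate at a time. For a rate it is Fano's inequality. For an exponent it is
Jensen's inequality, applied to a truncated logarithm of the posterior error
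probability.
\end{itemize}
The region is convex, so the converse follows. For achievability we keep the
architecture of \cite{ngzc}, which builds on Kudryashov \cite{kud} and on Yamamoto
and Itoh \cite{itoh}. Only the component code and its analysis are simplified. No
result of \cite{ngzc} is assumed. We use textbook facts about probability and
information measures, and one classical theorem on convex hulls, which is stated
where it is used.

Section~\ref{sec:pre} fixes the model and Section~\ref{sec:res} states the two
theorems. Sections~\ref{sec:ach} and~\ref{sec:con} contain the inner and outer
bounds, and Section~\ref{sec:conc} comments on the argument. The lemmas and
theorems are proved in the Appendix.

\section{Preliminaries}\label{sec:pre}
Logarithms are natural, $Y^t=(Y_1,\dots,Y_t)$, and inequalities between vectors
hold coordinate by coordinate.

\subsection{Channel Model}
The channel is discrete and memoryless, with finite alphabets. Input $x$ produces
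the output distribution $W_x$. An input distribution $\mu$ gives the output
distribution $\bar\mu=\sum_x\mu(x)W_x$ and the mutual information $I(\mu,W)$. Let
\[
\lambda=\min_{x,y}W_x(y),\qquad C=\max_\mu I(\mu,W),\qquad
D=\max_{x,x'}\KL{W_x}{W_{x'}}.
\]
As in \cite{ngzc} we assume $\lambda>0$, and we exclude the useless channels with
$C=0$. For any input distributions $\mu$ and $\nu$,
\begin{equation}\label{eq:mix}
\lambda\le\bar\mu(y)/\bar\nu(y)\le1/\lambda
\qquad\text{and}\qquad \KL{\bar\mu}{\bar\nu}\le D,
\end{equation}
the latter by convexity of the divergence.

\subsection{Variable Length Block Codes}
The message $M$ is uniform on a finite set $\MS$. The input $X_{t+1}$ is a function
of $(M,Y^t)$. The decoding time $T\ge1$ is an almost surely finite stopping time of
the outputs, and the decoded message $\hat M$ is a function of $Y^T$. We write
$\Pe=\PX{\hat M\ne M}$ and $\Pem{m}=\PX{\hat M\ne m\mid M=m}$.

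The output strings that can be seen up to time $T$ are the nodes of a tree. Its
root is the empty string $\emptyset$ and its leaves are the values of $Y^T$. Since
$\lambda>0$, every node has positive probability under every message. Let $P(v)$ be
the probability of reaching $v$. At an internal node $v$, let $\mu_v$ be the
conditional distribution of the next input, so that the next output has
distribution $\bar\mu_v$. The \emph{drift} of a function $f$ on the nodes is
\[
\Delta f(v)=\sum\nolimits_y\bar\mu_v(y)f(vy)-f(v).
\]
Suppose that $\EX{T}<\infty$. The sum of $P(v)$ over the internal nodes is
$\sum_{t\ge0}\PX{T>t}=\EX{T}$, so
\[
\av{h}=\frac1{\EX{T}}\sum_{v\text{ internal}}P(v)h(v)
\]
is an average of the values of $h$. If the increments $f(vy)-f(v)$ are bounded,
Fubini's theorem gives
\begin{equation}\label{eq:tel}
\EX{f(Y^T)}-f(\emptyset)
=\sum_{t\ge0}\mathbf E\big[\mathbf 1_{\{T>t\}}\big(f(Y^{t+1})-f(Y^t)\big)\big]
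=\EX{T}\,\av{\Delta f}.
\end{equation}
This is the leaf-average node-sum interchange of Rueppel and Massey \cite{rm}.

\subsection{Reliable Sequences}
A sequence $\SC$ of codes is \emph{reliable} if $\Pe\to0$ and $|\MS|\to\infty$ along
it. We suppress the index of the code. The rate and the error exponent of $\SC$ are
\[
R_\SC=\liminf\frac{\ln|\MS|}{\EX{T}},\qquad E_\SC=\liminf\frac{-\ln\Pe}{\EX{T}}.
\]

\section{Problem Statement and Main Results}\label{sec:res}
\subsection{Problem Statement}
Both problems are those of \cite{ngzc}.

\begin{definition}[Single Message Message-wise UEP]
The missed detection exponent of a reliable sequence is
\[
E_{\mathrm{md},\SC}=\liminf\frac{-\ln\min_m\Pem{m}}{\EX{T}}.
\]
Its supremum over reliable sequences with $R_\SC\ge R$ and $E_\SC\ge E$ is denoted
by $E_{\mathrm{md}}(R,E)$.
\end{definition}

In the \emph{bit-wise} problem $\MS=\MS_1\times\dots\times\MS_\ell$, with $\ell$
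fixed and, as in \cite{ngzc}, $|\MS_1|\ge2$. The prefix $M^i=(M_1,\dots,M_i)$ takes
values in $\MS^i=\MS_1\times\dots\times\MS_i$. Its error probability is
$\Pe(i)=\PX{\hat M^i\ne M^i}$.

\begin{definition}[Bit-wise UEP]
For a reliable sequence with such message sets, let
\[
R_{\SC,i}=\liminf\frac{\ln|\MS_i|}{\EX{T}},\qquad
E_{\SC,i}=\liminf\frac{-\ln\Pe(i)}{\EX{T}},\qquad i=1,\dots,\ell.
\]
A \emph{rates-exponents vector} is a point
$(\vec R,\vec E)\in[0,\infty)^{2\ell}$ with $E_1\ge\dots\ge E_\ell$. It is
\emph{achievable} if $(\vec R_\SC,\vec E_\SC)=(\vec R,\vec E)$ for some reliable
$\SC$.\footnote{The ordering is forced by $\Pe(1)\le\dots\le\Pe(\ell)$ and is
implicit in \cite{ngzc}. If one asks only for
$(\vec R_\SC,\vec E_\SC)\ge(\vec R,\vec E)$, our proof gives
Theorem~\ref{thm:bits} for unordered vectors as well.}
\end{definition}

\subsection{Main Results}
For $0\le R\le C$ let
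\begin{equation}\label{eq:J}
J(R)=\max\Big\{\alpha\KL{\bar\mu}{W_x}+(1-\alpha)\KL{\bar\nu}{W_{x'}}:\
\alpha I(\mu,W)+(1-\alpha)I(\nu,W)\ge R\Big\}.
\end{equation}
The maximum is over $\alpha\in[0,1]$, input letters $x,x'$ and input distributions
$\mu,\nu$. We read $\eta J(R/\eta)$ as $0$ when $\eta=R=0$. Let $\RS_\ell$ be the set
of all $(\vec R,\vec E)\in[0,\infty)^{2\ell}$ for which there is a time sharing
vector $\vec\eta\ge0$ with $\sum_{j=1}^\ell\eta_j\le1$ and
\begin{equation}\label{eq:reg}
R_i\le C\eta_i,\qquad
E_i\le\Big(1-\sum_{j=1}^\ell\eta_j\Big)D+\sum_{j=i+1}^\ell\eta_jJ(R_j/\eta_j),
\qquad i=1,\dots,\ell.
\end{equation}

\begin{lemma}\label{lem:J}
The function $J$ is concave and nonincreasing, $J(0)=D$, and
\begin{equation}\label{eq:one}
\KL{\bar\mu}{\bar\nu}\le J(I(\mu,W))\qquad
\text{for all input distributions }\mu,\nu.
\end{equation}
The set $\RS_\ell$ is compact and convex. It contains every nonnegative vector that
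lies below one of its points.
\end{lemma}

The next two statements are Theorems~1 and~2 of \cite{ngzc}. The second is the
main one.

\begin{theorem}\label{thm:md}
For $0\le R\le C$ and $0\le E\le(1-R/C)D$,
\[
E_{\mathrm{md}}(R,E)=E+\Big(1-\frac ED\Big)J\Big(\frac R{1-E/D}\Big),
\]
and this function is jointly concave in $(R,E)$.
\end{theorem}

\begin{theorem}\label{thm:bits}
A rates-exponents vector is achievable if and only if it belongs to $\RS_\ell$. The
achievable vectors form a convex set.
\end{theorem}

\section{Achievability}\label{sec:ach}
Every phase of our schemes, including the control phase, uses the same kind of
fixed length code. It has a special message $0$ that is very rarely missed. We
describe this code first and then assemble the two schemes from it.

\subsection{A Fixed Length Code with a Special Message}\label{sec:block}
Fix $\eta\in[0,1]$ and $R\in[0,C\eta]$, and put $g=\eta J(R/\eta)$. For an integer
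$n\ge2$ let $s=n^{2/3}$ and $N=\lceil ne^{nR}\rceil$. Choose pairs $(\mu_t,x_t)$,
$t=1,\dots,L$, with $L=\eta n+O(s)$ and
\begin{equation}\label{eq:means}
\sum\nolimits_tI(\mu_t,W)\ge nR+2s,\qquad
\sum\nolimits_t\KL{\bar\mu_t}{W_{x_t}}\ge ng+2s.
\end{equation}
To do so, list the two pairs that attain $J(R/\eta)$ in \eqref{eq:J}
$\lceil\alpha\eta n\rceil$ and $\lceil(1-\alpha)\eta n\rceil$ times, or not at all if
$\eta=0$. The sums are then at least $nR$ and $ng$. Now append $O(s)$ copies of one
fixed pair for which both terms are positive. Such a pair exists because $C>0$.

Message $0$ has the codeword $(x_1,\dots,x_L)$. Draw codewords for messages
$1,\dots,2N$ independently from $\mu_1\times\dots\times\mu_L$. Let $W^{(m)}$ be the
output distribution of codeword $m$, and let
$Q=\bar\mu_1\times\dots\times\bar\mu_L$. The decoder applies the tests
\begin{equation}\label{eq:tests}
Q(Y^L)\ge e^{ng+s}\,W^{(0)}(Y^L),\qquad W^{(m)}(Y^L)\ge e^{nR+s}\,Q(Y^L).
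\end{equation}
If the first holds and the second holds for exactly one $m\ge1$, it outputs that
$m$. Otherwise it outputs $0$. The first test is the one in Stein's lemma, and the
second is Shannon's threshold decoder \cite{shannon}. Discarding half of the random
codewords gives the following.

\begin{lemma}\label{lem:block}
For $\eta\in[0,1]$ and $R\in[0,C\eta]$ there are codes without feedback, indexed by
$n$, of length $\eta n+o(n)$ and with messages $0,1,\dots,\lceil ne^{nR}\rceil$, such
that
\[
\Pem{0}\le e^{-n\eta J(R/\eta)}\qquad\text{and}\qquad\max_{m\ge0}\Pem{m}\to0.
\]
\end{lemma}
We call these the $(\eta,R)$-codes.

\subsection{Repetition of Rounds}\label{sec:rep}
As in \cite{itoh}, a round of fixed length $n+o(n)$ is repeated from scratch until
the receiver stops. A round is a succession of $(\eta,R)$-codes, one per phase. Let
$\varepsilon_n\to0$ be the sum of their maximal error probabilities. In both schemes
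below, a round in which every phase is decoded correctly ends the transmission with
$\hat M=M$.

Given the message, the rounds are independent and identically distributed, and the
expected number of rounds is between $1$ and $1/(1-\varepsilon_n)$. Hence
$\EX{T}=n+o(n)$ and $\Pe\le\varepsilon_n$. Moreover, given the message, the
probability of any kind of decoding error is at most $1/(1-\varepsilon_n)$ times the
probability that a single round stops with that error.

\subsection{Single Message Message-wise UEP Achievability}\label{sec:achmd}
Let $(R,E)$ be as in Theorem~\ref{thm:md} and put $\eta=1-E/D$, so that
$R\le C\eta$. The first phase sends $M$ with the $(\eta,R)$-code, using all its
messages, including $0$. The second phase uses the $(1-\eta,0)$-code. It sends $1$
if the first decision was right and $0$ otherwise. The receiver stops, and outputs
its first decision, if its second decision is not $0$.

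A round stops with an error only if the first phase fails and the $0$ sent in the
second is missed. This has probability at most $e^{-n(1-\eta)D}=e^{-nE}$ for every
message, and at most $e^{-nE-n\eta J(R/\eta)}$ for message $0$. Therefore
\begin{equation}\label{eq:achmd}
E_{\mathrm{md}}(R,E)\ge E+\eta J(R/\eta).
\end{equation}

\subsection{Bit-wise UEP Achievability}\label{sec:achbits}
Let $(\vec R,\vec E)\in\RS_\ell$ have the time sharing vector $\vec\eta$. Put
$\eta_{\ell+1}=1-\sum_{j\le\ell}\eta_j$, $R_{\ell+1}=0$ and $M_{\ell+1}=1$. For
$j\le\ell$ let $\MS_j=\{1,\dots,\lceil ne^{nR_j}\rceil\}$. A round has $\ell+1$
phases, and phase $j$ uses the $(\eta_j,R_j)$-code.
\begin{itemize}
\item In phase $j$ the transmitter sends $M_j$ if the earlier decisions of the round
were $M_1,\dots,M_{j-1}$. Otherwise it sends $0$.
\item The receiver stops if none of its $\ell+1$ decisions is $0$. It then outputs the
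first $\ell$ of them.
\end{itemize}
This is the rejection mechanism of Kudryashov \cite{kud}, arranged as in
\cite{ngzc}. An error in $M^i$ survives only if a $0$ is missed in every later phase.

\begin{lemma}\label{lem:ach}
For every $(\vec R,\vec E)\in\RS_\ell$ there is a reliable sequence with
$\vec R_\SC=\vec R$ and $\vec E_\SC\ge\vec E$. If $E_1\ge\dots\ge E_\ell$, it can be
chosen with $\vec E_\SC=\vec E$.
\end{lemma}

\section{Converse}\label{sec:con}
Bounding the drift of a function of the posterior is Burnashev's method \cite{bur}.
He joined the entropy to its logarithm, and Naghshvar and Javidi \cite{nj} obtained
related bounds by dynamic programming. Berlin \emph{et al.} \cite{bnrt} instead cut
the transmission when a posterior probability first reaches $1-\delta$, using the
fact that one output shrinks a posterior by at most the factor $\lambda$. That
approach is the one extended in \cite{bnz,ngzc}. Recently Yavas \cite{yavas} derived
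a second-order converse, without UEP, from a logarithmic posterior potential. He
also describes confirmation through the set of times at which some posterior is
near one, and this set need not be an interval.

We take the threshold and the factor $\lambda$ from \cite{bnrt}, and the use of
\eqref{eq:one} from \cite{bnz,ngzc}. Like \cite{yavas}, we classify each time by the
current posterior alone. To our knowledge, the time sharing within one channel use
in Lemma~\ref{lem:node} and the particular potential behind Lemma~\ref{lem:avg} are
new.

\subsection{The Vector of a Channel Use}
Fix a code and $\delta\in(0,1/2]$. For a node $v$ of length $t$ and $u\in\MS^i$, let
\[
z_u(v)=\PX{M^i\ne u\mid Y^t=v}>0.
\]
Call $M^i$ \emph{settled} at $v$ if $z_u(v)<\delta$ for some $u\in\MS^i$. There is at
most one such $u$, since $\delta\le1/2$. If $M^i$ is settled at $v$, so are all shorter
prefixes. A settled prefix may become unsettled later, and this will not matter.

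At an internal node put $I_i(v)=I(M_i;Y_{t+1}\mid M^{i-1},Y^t=v)$. By the chain rule,
and because the input at $v$ is a function of $M$,
\[
I(v):=\sum\nolimits_{i=1}^\ell I_i(v)=I(M;Y_{t+1}\mid Y^t=v)=I(\mu_v,W)\le C.
\]
For each $i$ we credit the channel use at $v$ either with rate or with reliability:
\[
\big(\rho_i(v),\xi_i(v)\big)=
\begin{cases}
\big(I_i(v),\,0\big)&\text{if $M^i$ is not settled at $v$,}\\
\big(0,\,J(I(v))\big)&\text{if $M^i$ is settled at $v$.}
\end{cases}
\]

\begin{lemma}\label{lem:node}
At every internal node, $(\vec\rho(v),\vec\xi(v))\in\RS_\ell$.
\end{lemma}

\subsection{Rates and Exponents as Averages}
\begin{lemma}\label{lem:avg}
If $\EX{T}<\infty$, then for $i=1,\dots,\ell$,
\begin{align}
(1-\Pe(i))\ln|\MS_i|&\le\EX{T}\,\big(\av{\rho_i}+\delta D\big)+\ln2,\label{eq:rate}\\
-\ln\Pe(i)&\le\EX{T}\,\av{\xi_i}+1-\ln(\lambda\delta).\label{eq:exp}
\end{align}
If also $\Pe+1/|\MS|<1$, then for every message $m$,
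\begin{equation}\label{eq:md}
-\big(1-\Pe-1/|\MS|\big)\ln\Pem{m}\le\EX{T}\,\av{J(I)}+\ln2.
\end{equation}
\end{lemma}

Now let $\SC$ be a reliable sequence. Every leaf is possible under every message, so
$\Pe(i)>0$. For the same reason $\Pem{m}>0$ once $\Pe+1/|\MS|<1$, since the decoder is
then not constant. Thus, if $\EX{T}=\infty$ infinitely often, all rates and exponents
of $\SC$ are zero and both converses are trivial.

We may therefore assume $\EX{T}<\infty$, and we take $\delta=1/(2\EX{T})$. Since
$|\MS|\to\infty$ and $\rho_i\le C$, summing \eqref{eq:rate} over $i$ shows that
$\EX{T}\to\infty$. Dividing the three bounds by $\EX{T}$ gives
\begin{equation}\label{eq:lim}
R_{\SC,i}\le\liminf\av{\rho_i},\qquad
E_{\SC,i}\le\liminf\av{\xi_i},\qquad
E_{\mathrm{md},\SC}\le\liminf\av{J(I)}.
\end{equation}

\subsection{Bit-wise UEP Converse}
By Lemmas~\ref{lem:J} and~\ref{lem:node}, the average
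$(\av{\vec\rho\,},\av{\vec\xi\,})$ of each code lies in the compact convex set
$\RS_\ell$. These averages have a limit point in $\RS_\ell$. By \eqref{eq:lim},
$(\vec R_\SC,\vec E_\SC)$ lies below that point. Hence
\begin{equation}\label{eq:conbits}
(\vec R_\SC,\vec E_\SC)\in\RS_\ell.
\end{equation}

\subsection{Single Message Message-wise UEP Converse}
Regard the whole message as one sub-message, so that $\ell=1$. At every internal node
the vector $(R_1,R_2,E_1,E_2)=(0,\rho_1,J(I),\xi_1)$ belongs to $\RS_2$. Indeed,
\eqref{eq:reg} holds with $\vec\eta=(0,0)$ if $M$ is settled and with $\vec\eta=(0,1)$
if it is not. Averaging and passing to a limit point as above, we get
\begin{equation}\label{eq:conmd}
(0,R_\SC,E_{\mathrm{md},\SC},E_\SC)\in\RS_2.
\end{equation}

\section{Conclusions}\label{sec:conc}
The optimal codes of \cite{ngzc} send the sub-messages in successive phases, but the
converse does not have to find such phases in an arbitrary code. The constraints
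\eqref{eq:reg} already hold for each channel use, and convexity carries them to the
whole code. The sub-messages interact only in Lemma~\ref{lem:node}, through the fact
that a prefix of a settled prefix is settled.

Lemmas~\ref{lem:node} and~\ref{lem:avg} also give an outer bound at finite expected
decoding time. In the \emph{bit-wise} problem it needs no smallness condition on
$\Pe$, and with $\delta=1/(2\EX{T})$ its additive terms are $O(1+\ln\EX{T})$. In the
inner bound we made no attempt to optimize the lower order terms, and we did not
consider a number of sub-messages that grows with the length.

\appendix

\subsection{Proof of Lemma~\ref{lem:J}}
Raising $R$ shrinks the feasible set in \eqref{eq:J}, so $J$ is nonincreasing. By
\eqref{eq:mix} we have $J\le D$, and a point mass $\mu$ attains $D$ at $R=0$.
Convexity of the divergence and the choice $\alpha=1$ give
$\KL{\bar\mu}{\bar\nu}\le\max_x\KL{\bar\mu}{W_x}\le J(I(\mu,W))$, which is
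\eqref{eq:one}.

Let $\mathcal G$ be the union, over all $\mu$ and $x$, of the rectangles
$[0,I(\mu,W)]\times[0,\KL{\bar\mu}{W_x}]$. It is compact, since the corners depend
continuously on $\mu$. It is connected, since every rectangle contains the origin. By
\eqref{eq:J}, the convex combinations of two points of $\mathcal G$ form the set
\[
\mathcal K=\{(r,g):0\le r\le C,\ 0\le g\le J(r)\}.
\]
Fenchel's refinement of Carath\'eodory's theorem \cite[Theorem~18]{egg} says that
every point in the convex hull of a connected compact subset of $\mathbb R^d$ is a
convex combination of at most $d$ points of that subset. So $\mathcal K$ is the convex
hull of $\mathcal G$. It is therefore compact and convex, and $J$ is concave.

The convex hull $\mathcal K'$ of the origin and $\{1\}\times\mathcal K$ is also compact.
It consists of the triples $(\eta,R,g)$ with $0\le\eta\le1$, $0\le R\le C\eta$ and
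$0\le g\le\eta J(R/\eta)$. Thus $\RS_\ell$ is a projection of the compact convex set
defined by
\[
(\eta_i,R_i,g_i)\in\mathcal K',\qquad\sum\nolimits_j\eta_j\le1,\qquad
0\le E_i\le\Big(1-\sum\nolimits_j\eta_j\Big)D+\sum\nolimits_{j>i}g_j
\qquad(i=1,\dots,\ell).
\]
Finally, lowering a rate or an exponent preserves \eqref{eq:reg}, because $J$ is
nonincreasing. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:block}}
Message $0$ is missed only on outputs that pass the first test in \eqref{eq:tests}.
Summing $W^{(0)}\le e^{-ng-s}Q$ over these outputs gives $\Pem{0}\le e^{-ng-s}$, for
every codebook.

Suppose that $m\ge1$ is sent, and average over the codebook. The pairs $(X_t,Y_t)$ are
then independent, with distributions $\mu_t(x)W_x(y)$. Each of $\ln(Q/W^{(0)})$ and
$\ln(W^{(m)}/Q)$, evaluated at $Y^L$, is a sum of $L$ independent terms of magnitude at
most $\ln(1/\lambda)$. By \eqref{eq:means}, their means exceed the thresholds $ng+s$ and
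$nR+s$ by at least $s$. By Chebyshev's inequality, each test fails with probability at
most $L(\ln\lambda)^2/s^2$.

Any other codeword $m'\ge1$ is independent of $Y^L$, and
$\EX{W^{(m')}(y^L)}=Q(y^L)$ for every $y^L$. By Markov's inequality it passes the second
test with probability at most $e^{-nR-s}$. The mean error probability of messages
$1,\dots,2N$ is therefore at most
\[
2L(\ln\lambda)^2/s^2+2Ne^{-nR-s}=O(n^{-1/3}).
\]
Fix a codebook that meets this bound. Each of the best $N$ of these $2N$ messages has
error probability at most twice the bound. Keep them, renumber them $1,\dots,N$, and let
the decoder output $0$ in place of any discarded message. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:ach}}
Use the scheme of Section~\ref{sec:achbits}. If a round stops with $\hat M^i\ne M^i$,
then in each phase $j>i$ message $0$ was sent and missed. The channel is memoryless, so
by Lemma~\ref{lem:block}, $J(0)=D$ and \eqref{eq:reg}, this has probability at most
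\[
\prod\nolimits_{j=i+1}^{\ell+1}e^{-n\eta_jJ(R_j/\eta_j)}\le e^{-nE_i}
\]
for every message. Section~\ref{sec:rep} now gives $\EX{T}=n+o(n)$,
$\Pe\le\varepsilon_n$ and $\Pe(i)\le e^{-nE_i}/(1-\varepsilon_n)$. Also $|\MS_i|\ge n$
and $\ln|\MS_i|=nR_i+o(n)$. This proves the first claim.

To obtain ordered exponents exactly, we add errors on purpose. After the last round the
transmitter repeats a fixed letter $x$ until an output other than a fixed $y$ appears.
This adds a constant to $\EX{T}$. The number $G$ of $y$'s received is independent of the
past, and $\PX{G\ge k}=p^k$ with $p=W_x(y)\in(0,1)$. Put
$k_j=\lceil(nE_j+\sqrt n)/\ln(1/p)\rceil$. For every $j$ with $G\ge k_j$, the receiver
replaces $\hat M_j$ by the cyclically next element of $\MS_j$.

Since $k_1\ge\dots\ge k_\ell$, the prefix $\hat M^i$ is altered exactly when $G\ge k_i$.
Its new error probability thus lies between $(1-\varepsilon_n)p^{k_i}$ and
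$\Pe(i)+p^{k_i}$. As $p^{k_i}=e^{-nE_i-\sqrt n+O(1)}$, it tends to zero and has exponent
exactly $E_i$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:node}}
Let $r=\sum_j\rho_j(v)$, so that $r\le I(v)\le C$. If $r=0$, then \eqref{eq:reg} holds
with $\vec\eta=0$, because $\xi_i(v)\le D$. If $r>0$, take
\[
\eta_j=\rho_j(v)/r.
\]
These shares sum to one, and $\rho_j(v)=r\eta_j\le C\eta_j$. If $M^i$ is not settled,
then $\xi_i(v)=0$ and its constraint holds. If $M^i$ is settled, so are the shorter
prefixes. Then $\eta_1=\dots=\eta_i=0$, and
\[
\sum\nolimits_{j>i}\eta_jJ(\rho_j(v)/\eta_j)=J(r)\ge J(I(v))=\xi_i(v).
\]
So \eqref{eq:reg} holds for every $i$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:avg}}
Each bound is \eqref{eq:tel} for a suitable $f$.

\emph{Proof of \eqref{eq:rate}.} The function $f(v)=H(M_i\mid M^{i-1},Y^t=v)$ is
bounded, equals $\ln|\MS_i|$ at the root, and has drift $-I_i(v)$. By \eqref{eq:tel} and
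Fano's inequality,
\[
\EX{T}\,\av{I_i}=\ln|\MS_i|-H(M_i\mid M^{i-1},Y^T)\ge(1-\Pe(i))\ln|\MS_i|-\ln2.
\]
It remains to show that $I_i\le\rho_i+\delta D$. This is clear where $M^i$ is not settled.
Suppose that $z_u(v)<\delta$ for some $u\in\MS^i$. Let $q_w$ be the distribution of the
next output given $Y^t=v$ and $M^i=w$. It is a mixture of rows of $W$. Mutual information
is at most the mean divergence to any fixed output distribution, so by \eqref{eq:mix},
\[
I_i(v)\le I(M^i;Y_{t+1}\mid Y^t=v)
\le\sum\nolimits_w\PX{M^i=w\mid Y^t=v}\,\KL{q_w}{q_u}\le z_u(v)D\le\delta D.
\]

\emph{Proof of \eqref{eq:exp}.} Put $\gamma=\lambda\delta$ and
\[
\phi(z)=\begin{cases}\ln(\gamma/z)-1+z/\gamma,&0<z\le\gamma,\\0,&z\ge\gamma,\end{cases}
\qquad\qquad f(v)=\sum_{u\in\MS^i}\phi(z_u(v)).
\]
Then $\phi(z)\ge\max\{0,\ln(\gamma/z)-1\}$. The function $\phi(z)+\ln z$ is concave, since
its derivative is $\min\{1/\gamma,1/z\}$. Also $|z\phi'(z)|\le1$, so $\phi$ is
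$1$-Lipschitz as a function of $\ln z$.

Fix an internal node $v$ and $u\in\MS^i$. Let $\nu$ be the distribution of the next input
given $Y^t=v$ and $M^i\ne u$. Bayes' rule reads
\begin{equation}\label{eq:bayes}
z_u(vy)=z_u(v)\,\bar\nu(y)/\bar\mu_v(y).
\end{equation}
Hence $z_u$ has zero drift. By \eqref{eq:mix}, one step changes $\ln z_u$ by at most
$\ln(1/\lambda)$, so $f$ has bounded increments. There are two cases.
\begin{itemize}
\item If $z_u(v)\ge\delta$, then $z_u\ge\gamma$ at $v$ and at all its children. The drift
of $\phi(z_u)$ at $v$ is zero.
\item If $z_u(v)<\delta$, we use that $\phi(z_u)+\ln z_u$ has nonpositive drift, by
Jensen's inequality. So the drift of $\phi(z_u)$ is at most that of $-\ln z_u$. By
\eqref{eq:bayes} and \eqref{eq:one}, the latter is
$\KL{\bar\mu_v}{\bar\nu}\le J(I(v))$.
\end{itemize}
The second case occurs for exactly one $u$ if $M^i$ is settled at $v$, and for none
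otherwise. Therefore $\Delta f\le\xi_i$.

At the root every $z_u$ is at least $1/2$, so $f(\emptyset)=0$. At a leaf keep only the
term $u=\hat M^i$, and note that $\EX{z_{\hat M^i}(Y^T)}=\Pe(i)$. By \eqref{eq:tel} and
Jensen's inequality,
\[
\EX{T}\,\av{\xi_i}\ge\EX{f(Y^T)}\ge\ln\gamma-1-\EX{\ln z_{\hat M^i}(Y^T)}
\ge\ln\gamma-1-\ln\Pe(i).
\]

\emph{Proof of \eqref{eq:md}.} Take $f(v)=\ln\big(P(v)/P(v\mid M=m)\big)$. If $x$ is the
input of message $m$ at $v$, then $f(vy)-f(v)=\ln(\bar\mu_v(y)/W_x(y))$. These increments
are bounded, and $\Delta f(v)=\KL{\bar\mu_v}{W_x}\le J(I(v))$. So
$\EX{f(Y^T)}\le\EX{T}\av{J(I)}$.

The left side is the divergence between the distribution of $Y^T$ and its conditional
distribution given $M=m$. The event $\{\hat M\ne m\}$ has probability
$a\ge1-\Pe-1/|\MS|$ under the first and $\Pem{m}$ under the second. By data processing,
the divergence is at least $-a\ln\Pem{m}-\ln2$. \hfill$\square$

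\subsection{Proof of Theorem~\ref{thm:md}}
Let $\eta=1-E/D$. We claim that
\begin{equation}\label{eq:slice}
\max\{E':(0,R,E',E)\in\RS_2\}=E+\eta J(R/\eta).
\end{equation}
The time sharing vector $(0,\eta)$ attains this value. For any admissible
$(\eta_1,\eta_2)$, the constraint on $E$ gives $\eta_2\le\eta$. The constraint on $E'$ and
the concavity of $J$ then give
\[
E'\le(1-\eta_2)D+\eta_2J(R/\eta_2)
=E+(\eta-\eta_2)J(0)+\eta_2J(R/\eta_2)\le E+\eta J(R/\eta).
\]
This proves \eqref{eq:slice}.

If $R_\SC\ge R$ and $E_\SC\ge E$, then $(0,R,E_{\mathrm{md},\SC},E)\in\RS_2$ by
\eqref{eq:conmd} and Lemma~\ref{lem:J}. So \eqref{eq:slice} is an upper bound on
$E_{\mathrm{md}}(R,E)$, and it matches \eqref{eq:achmd}. The left side of \eqref{eq:slice}
is concave in $(R,E)$ because $\RS_2$ is convex. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:bits}}
Membership in $\RS_\ell$ is sufficient by Lemma~\ref{lem:ach} and necessary by
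\eqref{eq:conbits}. The achievable set is thus the intersection of the convex sets
$\RS_\ell$ and $\{E_1\ge\dots\ge E_\ell\}$, and so it is convex. \hfill$\square$

\end{document}
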